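\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{defin}{\medskip\noindent{\sc Definition}.}{\par\medskip}
\newenvironment{remk}{\medskip\noindent{\sc Remarks}.}{\par\medskip}
\newenvironment{demo}{\medskip\noindent{\sc Proof}.}{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\ms}{\operatorname{SS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On a growth alternative behind Birkhoff's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
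Let $M$ be a closed connected manifold. We show that, under a Tonelli flow of $T^*M$, a closed exact Lagrangian submanifold is either an invariant graph, or its number of sheets above some ball, and hence its volume, grow at least linearly in both time directions. The linear rate is optimal.
\end{abstract}
\newpage
\tableofcontents
\newpage

\section{Introduction}

Birkhoff discovered that the essential invariant curves of an area preserving twist map are graphs \cite{Bir}. The first versions in higher dimension needed a hypothesis on the restricted dynamics (see \cite{Her}, \cite{BP}). M.-C.~Arnaud removed it in \cite{Arn}: a submanifold of $T^*M$ that is Hamiltonianly isotopic to the zero section and invariant under a Tonelli flow is a graph. Her theorem was extended to Lipschitz Lagrangians in \cite{BdS}, to exact ones in \cite{AOS}, and to time-periodic Hamiltonians in \cite{AV}. Recently, Charfi \cite{Cha}, and then Charfi and Trifa \cite{CT} for $C^0$ objects, weakened the invariance. They ask that the images of the Lagrangian, with their Liouville primitives, converge along a sequence of positive times and along a sequence of negative times.

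We will see that for an autonomous Hamiltonian, no convergence is needed and one time direction suffices. The images may even become more and more complicated, as long as this happens sublinearly.

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\geq1$ and $\lambda=p\,dq$. A {\em Tonelli Hamiltonian} is a $C^2$ function $H:T^*M\to\R$ that is superlinear and has a positive definite Hessian in each fiber. Its flow $(\varphi_t)$ lifts to $T^*M\times\R$, with coordinates $(q,p,y)$, by
$$\Phi_t(x,y)=\Big(\varphi_t(x),\ y+\int_0^t\big(p(s)\cdot\dot q(s)-H(x)\big)\,ds\Big),\qquad (q(s),p(s))=\varphi_s(x).$$

\begin{defin}
A {\em brane} is the graph in $T^*M\times\R$ of a primitive of $\lambda$ on a smooth, closed, connected, exact Lagrangian submanifold of $T^*M$. Let $N\subset T^*M$ be homeomorphic to a closed connected $n$-manifold and let $S:N\to\R$ be continuous. We say that $(N,S)$ is {\em $C^0$-exact} if the graph $\Lambda$ of $S$ is a Hausdorff limit of branes. Then $\Lambda_t=\Phi_t(\Lambda)$ is the graph of a function $S_t$ on $N_t=\varphi_t(N)$.
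\end{defin}

These limits are those of \cite{CT}, restricted to topological manifolds. They include all smooth closed exact Lagrangian submanifolds and the Lipschitz Lagrangians of \cite{BdS} and \cite{AOS}.

\begin{thm}\label{th1}
Let $H:T^*M\to\R$ be a Tonelli Hamiltonian and let $(N,S)$ be $C^0$-exact. Then exactly one of the following holds:
\begin{enumerate}
\item[(a)] $N$ is invariant under the flow and is the graph of $du$, with $u\in C^{1,1}(M,\R)$;
\item[(b)] there exist $a,r>0$ such that, whenever $|t|$ is large enough, there is a ball $B_t\subset M$ of radius $r$ such that $N_t$ has at least $a|t|$ points above every point of $B_t$. These points can be chosen so that their values of $S_t$ differ pairwise by at least $1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor1}
In theorem \ref{th1}, $N$ is an invariant Lipschitz graph as soon as one of the following holds along one sequence of times with $|t_k|\to\infty$:
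\begin{enumerate}
\item[(i)] the $n$-dimensional volume of $N_{t_k}$ is $o(|t_k|)$;
\item[(ii)] the oscillation of $S_{t_k}$ is $o(|t_k|)$;
\item[(iii)] for each $q$ in a dense subset of $M$, $\#(N_{t_k}\cap T_q^*M)=o(|t_k|)$.
\end{enumerate}
\end{cor}

An invariant Lipschitz submanifold has constant finite volume, so (i) contains the graph theorems of \cite{Arn}, \cite{BdS} and \cite{AOS}. For autonomous Hamiltonians and topological manifolds, (ii) contains those of \cite{Cha} and \cite{CT}, whose hypotheses make the oscillation bounded along two sequences.

\begin{remk}
1. The rate is optimal. On $\R^n/2\pi\Z^n$, take $H=\frac12\|p\|^2$ and let $N$ be the graph of $d(\cos q_1)$. Then $N_t$ is the product of the curve $x\mapsto(x-t\sin x,-\sin x)$ with a zero section. The three quantities of corollary \ref{cor1} are $O(1+|t|)$, and $N_t$ is not a graph for $|t|>1$.

2. The ball cannot be replaced by $M$. Let $H=\frac12\|p\|^2+V(q)$, where $V$ is not constant and is maximal on an open set $U$. The zero section is not invariant, but its images have a single point above each point of $U$.

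3. Exactness cannot be dropped: the bottom of a harmonic potential well contains small invariant Lagrangian tori.

4. We do not know whether the linear lower bound holds for time-periodic Hamiltonians. Our proof uses small changes of time, and it does not recover the time-dependent results of \cite{AV}, \cite{Cha}, \cite{CT}.
\end{remk}

Lower bounds on volume growth were obtained by Frauenfelder and Schlenk \cite{FS} for the cotangent fibers, from the homology of loop spaces, and by \c{C}ineli, Ginzburg and G\"urel \cite{CGG} in terms of the growth of barcodes. In theorem \ref{th1}, the Lagrangian is arbitrary and nothing is assumed on the topology of $M$.

The proof compares $N_t$ with its image by a fiberwise contraction of ratio $1-K/t$. If $N_t$ has few sheets, the values of $S_t$ have a gap at height $o(t)$. Because $N_t$ is embedded, nothing of symplectic significance lies beyond this gap, so the contraction hardly moves $N_t$ for the spectral distance. On the other hand, by convexity, the contraction dominates any bounded change of time, up to an error $O(1/K)$. Hence $N$ is spectrally invariant, and weak KAM theory concludes.

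We use the sheaves that Guillermou \cite{Gui} attaches to exact Lagrangians. Approximating a sheaf by its restrictions to finitely many fibers is an idea of \cite{GVZ}. Trading convexity for a change of time is reminiscent of the work of Barles and Souganidis \cite{BS} on viscosity solutions. The last step adapts the extremal point argument of \cite{PPS} and \cite{Arn}, and the generalized selectors of \cite{BdS}.

\section{A sheaf and a function selector}

The material of this section is essentially known; we prove the statements in the form we need. We put $\kk=\Z/2\Z$. We denote by $\Der(Y)$ the derived category of sheaves of $\kk$-vector spaces on a manifold $Y$, and by $\ms$ the microsupport (see \cite{KS}, and \cite{GV} for unbounded complexes).

\subsection{Torsion}

Let $(x,z;\xi,\zeta)$ be the coordinates of $T^*(X\times\R)$. Let $\Dc(X)\subset\Der(X\times\R)$ consist of the objects that vanish for $z\ll0$ and have their microsupport in $\{\zeta\geq0\}$. Let $T_a$ be the direct image by $z\mapsto z+a$. On $\Dc(X)$, it is the convolution with $\kk_{[a,\infty)}$. For $a\geq0$, the restriction $\kk_{[0,\infty)}\to\kk_{[a,\infty)}$ therefore gives Tamarkin's natural morphism $\tau_a(A):A\to T_aA$ (see \cite{GS}, \cite{AI}). We have $\tau_{a+b}=T_a\tau_b\circ\tau_a$. Inverse images, direct images with proper supports and tensor products by $\kk_{Z\times\R}$, all taken along $X$, preserve these categories and commute with $\tau_a$. If $A$ is constant on $\{x\}\times[z-a,z]$, then $\tau_a(A)$ is an isomorphism at $(x,z)$.

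\begin{defin}
Given an interval $(z_-,z_+)$, an object $A$ is {\em $a$-small} if $\tau_a(A)$ restricts to zero on $X\times(z_-+a,z_+)$. It is {\em $a$-torsion} if $\tau_a(A)=0$; this is the case where the interval is $\R$.
\end{defin}

\begin{lemma}\label{torsion}
\begin{enumerate}
\item[(i)] If two terms of a distinguished triangle are $a$-small and $b$-small, the third one is $(a+b)$-small.
\item[(ii)] If $f:A\to B$ has an $a$-torsion cone, then $\tau_a(A)$ factors through $f$.
\item[(iii)] If $f:A\to B$ and $g:B\to T_aA$ satisfy $g\circ f=\tau_a(A)$ and $T_af\circ g=\tau_a(B)$, then the cone of $f$ is $2a$-torsion.
\end{enumerate}
\end{lemma}

\begin{demo}
(i) After a rotation, the triangle is $A'\to A\to A''\to$, where $A''$ is $a$-small and $A'$ is $b$-small. Over $(z_-+a,z_+)$, the morphism $\tau_a(A)$ factors through $T_aA'$. Moreover $T_a\tau_b(A')$ vanishes over $(z_-+a+b,z_+)$. We conclude by naturality.

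Now let $A\xrightarrow{f}B\xrightarrow{i}C\xrightarrow{\partial}A[1]$ be distinguished. In (ii), naturality gives $\tau_a(A)\circ\partial[-1]=0$, whence the factorization. In (iii), we have $\tau_a(C)\circ i=T_a(i\circ f)\circ g=0$, so $\tau_a(C)=h\circ\partial$ for some $h$. Also $T_a\partial\circ\tau_a(C)=g[1]\circ f[1]\circ\partial=0$. Hence $\tau_{2a}(C)=T_ah\circ T_a\partial\circ\tau_a(C)=0$.
\end{demo}

In the next lemma (compare \cite{GS}, \cite{AI}), $I$ is an open interval containing $[0,1]$, the coordinates of $T^*I$ are $(s;\sigma)$, and $G_s$ is the restriction of $G$ at time $s$.

\begin{lemma}\label{homotopy}
\begin{enumerate}
\item[(i)] If $G\in\Der(Y\times I)$ and $\ms(G)\subset\{\sigma\leq0\}$, there is a morphism $G_0\to G_1$ that is an isomorphism at every $x\in Y$ such that $G$ is constant on $\{x\}\times[0,1]$.
\item[(ii)] If $G\in\Dc(X\times I)$ and $\ms(G)\subset\{|\sigma|\leq a\zeta\}$, there exist $E\in\Dc(X)$ and two morphisms $E\to G_0$, $E\to G_1$ whose cones are $a$-torsion.
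\end{enumerate}
\end{lemma}

\begin{demo}
Let $P$ be the projection that forgets $s$, and let $E=RP_!(G_{[0,1]})$. The restrictions $E\to G_0$ and $E\to G_1$ have the cones $RP_!(G_{(0,1]})[1]$ and $RP_!(G_{[0,1)})[1]$. In case (i), the first cone vanishes by the microlocal cut-off lemma \cite[Prop.~5.2.3]{KS}. We take $G_0\simeq E\to G_1$.

In case (ii), let $G'$ be the inverse image of $G$ by $(x,s,z)\mapsto(x,s,z-as)$. Its microsupport is in $\{\sigma\leq0\}$, so $RP_!(G'_{(0,1]})=0$. Above $[0,1]$, the morphism $\tau_a(G)$ factors through $G'$, since $\{z\geq0\}\supset\{z\geq as\}\supset\{z\geq a\}$. So the first cone is $a$-torsion. For the second one, we change $s$ into $1-s$.
\end{demo}

\subsection{The sheaf of a brane}

To a compact set $\Lambda\subset T^*M\times\R$ we attach the cone
$$\widehat\Lambda=\{(q,-y;\zeta p,\zeta)\ ;\ (q,p,y)\in\Lambda,\ \zeta>0\}\subset T^*(M\times\R).$$
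We rely on the following theorem of Guillermou (\cite[Parts 12 and 13]{Gui}; see also \cite{Vit}).

\begin{thm}\label{quant}
For every brane $\Lambda$ there is a bounded complex $F=F_\Lambda$ on $M\times\R$, unique up to isomorphism, that is $0$ for $z\ll0$, is the constant sheaf $\kk$ for $z\gg0$, and has $\widehat\Lambda$ as microsupport outside the zero section. For $a\geq0$, restriction to $z\gg0$ gives an isomorphism $\RHom(F,T_aF)\simeq R\Gamma(M;\kk)$. For $a<0$, $\RHom(F,T_aF)=0$.
\end{thm}

The last two assertions reflect the fact that the Lagrangian is embedded: $\widehat\Lambda$ is disjoint from its translates in $z$. We say that a morphism is {\em essential} if it is an isomorphism for $z\gg0$, and we define the spectral invariant
$$\ell(\Lambda,\Lambda')=\inf\{a\in\R\ ;\ \text{there is an essential morphism }F_{\Lambda'}\to T_aF_\Lambda\}.$$
If $\Lambda,\Lambda'$ are the $1$-jets of two functions $f,f'$, then $F_\Lambda=\kk_{\{z\geq-f\}}$ and $\ell(\Lambda,\Lambda')=\max(f-f')$. Clearly $\ell$ satisfies the triangle inequality. We put $d(\Lambda,\Lambda')=\max(\ell(\Lambda,\Lambda'),\ell(\Lambda',\Lambda))$.

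\begin{lemma}\label{ell}
\begin{enumerate}
\item[(i)] The lifted flow of a smooth complete Hamiltonian preserves $\ell$.
\item[(ii)] Let $(\Lambda^s)_{s\in[0,1]}$ be a smooth path of branes, parametrized by embeddings $\iota_s$, and let $v=(dy-\lambda)(\partial_s\iota_s)$. Then $\ell(\Lambda^1,\Lambda^0)\leq\max v$.
\item[(iii)] If $d(\Lambda,\Lambda')<a$, there is a morphism $F_\Lambda\to T_aF_{\Lambda'}$ whose cone is $4a$-torsion.
\end{enumerate}
\end{lemma}

\begin{demo}
By \cite{GKS}, a compactly supported contact isotopy of $T^*M\times\R$ acts on $\Der(M\times\R)$ by a family of equivalences. These transport the microsupports and do not change the sheaves outside a compact set. So they preserve essential morphisms and, by uniqueness, send the sheaf of a brane to the sheaf of its image. As $T_aF_\Lambda$ is the sheaf of a translate of $\Lambda$, we get (i) by cutting off the flow away from the orbits of the branes involved.

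For (ii), translations in $y$ reduce us to the case $v<0$. We extend the path to a contact isotopy. Then \cite{GKS} gives a sheaf $G$ on $M\times\R\times I$ such that $G_s=F_{\Lambda^s}$, whose microsupport satisfies $\sigma=\zeta v$. Lemma \ref{homotopy}(i) gives an essential morphism $G_0\to G_1$.

For (iii), take essential morphisms $F_\Lambda\to T_aF_{\Lambda'}\to T_{2a}F_\Lambda$. By theorem \ref{quant}, their compositions in both orders are $\tau_{2a}$, and lemma \ref{torsion}(iii) applies.
\end{demo}

\subsection{Barcodes and the selector}\label{select}

Let $\Lambda\subset\{\|p\|\leq R\}$ be a brane and $F=F_\Lambda$. By Sard's theorem, $\Lambda$ has finitely many points above almost every $q\in M$. For such a $q$, the restriction $F_q$ of $F$ to $\{q\}\times\R$ is a direct sum of shifted sheaves $\kk_{[z_1,z_2)}$, called {\em bars} (Gabriel's theorem, see \cite[Part 4]{Gui}). Each finite endpoint is the value of $-y$ at a point of $\Lambda$ above $q$. Exactly one bar is infinite; we write it $[-u_\Lambda(q),\infty)$.

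An essential morphism induces a non-zero morphism between the infinite bars. Therefore
\begin{equation}\label{sel}
u_\Lambda-u_{\Lambda'}\leq\ell(\Lambda,\Lambda').
\end{equation}
If $\gamma$ is a geodesic of length $l$ from $q$ to $q'$, we apply lemma \ref{homotopy}(i) to the inverse image of $F$ by $(z,s)\mapsto(\gamma(s),z-Rls)$. We get an essential morphism $F_q\to T_{Rl}F_{q'}$. So $u_\Lambda$ extends to an $R$-Lipschitz function on $M$, the {\em function selector}. Its graph is contained in the front $\{(q,y);(q,p,y)\in\Lambda\}$.

Now let $\Lambda_t=\Phi_t(\Lambda)$ for a smooth complete Hamiltonian $H$, and let $u(t,q)=u_{\Lambda_t}(q)$. Along this path, $v=-H$. By (\ref{sel}) and lemma \ref{ell}(ii), $u$ is Lipschitz in $t$, with constant $\max_\Lambda|H|$. By Sard's theorem again, near almost every $(t,q)$ the fronts of the $\Lambda_t$ form a finite union of graphs of smooth solutions $g_i$ of $\partial_tg+H(q,d_qg)=0$. As $du=dg_i$ almost everywhere on $\{u=g_i\}$, we have for almost every $(t,q)$:
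\begin{equation}\label{HJ}
(q,d_qu,u)\in\Lambda_t\quad\text{and}\quad\partial_tu+H(q,d_qu)=0.
\end{equation}

\subsection{Limits of branes}

\begin{lemma}\label{limit}
For every $\theta\in\R$, let $(\Lambda^j_\theta)_j$ be a sequence of branes that converges to a compact set $\Lambda_\theta$ in the Hausdorff sense. Assume that $d(\Lambda_0^j,\Lambda_\theta^j)\to0$ for every $\theta$. Then $\bigcap_\theta\Lambda_\theta$ has a point above every point of $M$.
\end{lemma}

\begin{demo}
Let $F^\theta$ be the cone of $\bigoplus_jF_{\Lambda^j_\theta}\to\prod_jF_{\Lambda^j_\theta}$. It does not change if we remove finitely many indices. The microsupport of a sum or a product lies in the closure of the union of the microsupports (\cite[Exercise V.7]{KS}, \cite{GV}). So, outside the zero section, $\ms(F^\theta)\subset\widehat\Lambda_\theta$. Moreover $F^\theta$ vanishes for $z\ll0$, and for $z\gg0$ it is constant with stalk $\prod\kk/\bigoplus\kk\neq0$.

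Fix $\theta$ and $a>0$. After removing finitely many indices, we take the sum and the product of the morphisms of lemma \ref{ell}(iii). By the nine lemma and lemma \ref{torsion}(i), they induce a morphism $F^0\to T_aF^\theta$ whose cone is $8a$-torsion. So $\tau_{8a}(F^0)$ factors through $T_aF^\theta$, for every $a>0$.

We deduce that $\ms(F^0)\subset\ms(F^\theta)$, as in \cite{GV}. Indeed, $\kk_{[0,\infty)}$ is the colimit of the $\kk_{[-1/m,\infty)}$, so $F^0$ is the homotopy colimit of the $T_{-1/m}F^0$. Each transition morphism factors through some $T_{c_m}F^\theta$, with $c_m\to0$. Hence, for every $m_0$, $F^0$ is a homotopy colimit of the $T_{c_m}F^\theta$ for $m\geq m_0$, that is, the cone of an endomorphism of their sum. The inclusion follows.

Thus $\ms(F^0)\subset\bigcap_\theta\widehat\Lambda_\theta$ outside the zero section. If this set had no point above $q$, then $F^0$ would be locally constant near $\{q\}\times\R$. This contradicts its values for $z\ll0$ and $z\gg0$.
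\end{demo}

\section{Weak KAM theory}

\subsection{Dominated functions and calibrated curves}

The facts of this subsection can be found in \cite{Fa} and \cite{CIPP}. Let $L$ be the Lagrangian associated with the Tonelli Hamiltonian $H$. Along the orbits, $p\cdot\dot q-H=L(q,\dot q)$. Ma\~n\'e's critical value is
$$c=\inf_{f\in C^\infty(M,\R)}\max_{q\in M}H(q,df(q)).$$
If $u$ is Lipschitz and $H(q,du(q))\leq k$ almost everywhere, then $k\geq c$. When $k=0$, such a function is {\em dominated} by $L$: for every $C^1$ curve $\gamma:[a,b]\to M$,
$$u(\gamma(b))-u(\gamma(a))\leq\int_a^bL(\gamma,\dot\gamma)\,ds.$$
The curve is {\em calibrated} if equality holds. In this case, for $a<s<b$, $u$ is differentiable at $\gamma(s)$, with $du(\gamma(s))=\frac{\partial L}{\partial v}(\gamma(s),\dot\gamma(s))$ and $H(\gamma(s),du(\gamma(s)))=0$. If every point of $M$ is $\gamma(0)$ for some calibrated $\gamma:[-1,1]\to M$, then $u$ is $C^{1,1}$.

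\subsection{A criterion for being an invariant graph}

\begin{prop}\label{propkam}
Let $(N,S)$ be $C^0$-exact and let $\Lambda$ be the graph of $S$. Assume that $\Lambda'=\bigcap_{t\in\R}\Lambda_t$ has a point above every point of $M$. Assume also that there is a Lipschitz function $u:M\to\R$ such that, wherever it is differentiable,
\begin{equation}\label{hull}
(0,du(q))\in\conv\{(-H(q,p),p)\ ;\ (q,p,u(q))\in\Lambda\}.
\end{equation}
Then $u$ is $C^{1,1}$, $N$ is the graph of $du$, and $N$ is invariant.
\end{prop}

\begin{demo}
By (\ref{hull}) and convexity, $H(q,du(q))\leq0$, so $u$ is dominated by $L$. If $H(q,du(q))=0$, strict convexity forces the convex combination in (\ref{hull}) to be trivial, and then $(q,du(q),u(q))\in\Lambda$.

The function $w(q,p,y)=y-u(q)$ is non-decreasing along the orbits of $(\Phi_t)$. It is constant along an arc of orbit exactly when the projection of this arc is calibrated. The set $\Lambda'$ is compact and invariant. Let $X\in\Lambda'$ maximize $w$ on $\Lambda'$. Then $w$ is constant on the forward orbit of $X$. Writing $\Phi_1(X)=(q,p,y)$, we get $p=du(q)$ and $H(q,p)=0$. So both $(q,p,u(q))$ and $(q,p,y)$ belong to $\Lambda$, which is the graph of a function. Hence $\max_{\Lambda'}w=0$. Using backward orbits, we get $\min_{\Lambda'}w=0$ in the same way.

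All the orbits in $\Lambda'$ are therefore calibrated, and their projections cover $M$. So $u$ is $C^{1,1}$ and $\Lambda'$ is its $1$-jet. The graph of $du$ is then invariant and contained in $N$. It is closed in $N$, and open in $N$ by invariance of domain. As $N$ is connected, they are equal.
\end{demo}

\section{Proof of theorem \ref{th1}}

\subsection{Place of the long bars}

We call a finite set $Q\subset M$ an {\em $r$-net} if every point of $M$ is at distance $<r$ from $Q$. In this subsection we fix $R>0$, an $r$-net $Q$, and we assume that $2r$ is less than the injectivity radius and that
$$\eps:=4(n+1)Rr<1.$$

\begin{lemma}\label{vanish}
Let $A\in\Dc(M)$ satisfy $\ms(A)\subset\{\|\xi\|\leq R\zeta\}$. If $A_q$ vanishes on $(z_0-2,z_0+2)$ for every $q\in Q$, then $\tau_\eps(A)$ vanishes on $M\times(z_0-1,z_0+1)$.
\end{lemma}

\begin{demo}
Smallness refers here to the interval $(z_0-2,z_0+2)$. We triangulate $M$ by simplices of diameter $<r$. An open simplex $\Delta$ lies in a ball $B$ of radius $2r$ centered at some $q\in Q$. We pull $A$ back by the homotopy $(x,s)\mapsto\exp_q(s\exp_q^{-1}x)$, $x\in B$. This map is non-characteristic for $A$, and the resulting microsupport satisfies $|\sigma|\leq2Rr\zeta$. We apply lemma \ref{homotopy}(ii), tensor with $\kk_{\Delta\times\R}$ and extend by zero. We obtain two morphisms
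$$\kk_\Delta\boxtimes A_q\longleftarrow E\longrightarrow A_{\Delta\times\R}$$
whose cones are $2Rr$-torsion. The object on the left is $0$-small. By lemma \ref{torsion}(i), the object on the right is $4Rr$-small. So is the direct sum of these objects over the simplices of a given dimension. The filtration by the skeleta presents $A$ as an iterated extension of these $n+1$ sums. Hence $A$ is $\eps$-small.
\end{demo}

The following proposition is the main step. It says that a gap in the values of the primitive, above the selector, acts like an upper bound for the primitive.

\begin{prop}\label{gap}
Let $\Lambda\subset\{\|p\|\leq R\}$ be a brane with finitely many points above $Q$. Let $b\in\R$ satisfy $|y-b|>3$ at all these points, and $b>u_\Lambda(q_0)$ for some $q_0\in Q$. Let $0<\eta<1$ and $\rho(q,p,y)=(q,(1-\eta)p,(1-\eta)y)$. Then
$$\ell(\Lambda,\rho\Lambda)\leq\eta b+\eps.$$
\end{prop}

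\begin{demo}
Put $F=F_\Lambda$ and $z_0=-b$. For $q\in Q$, no bar of $F_q$ has an endpoint in $J=[z_0-3,z_0+3]$.

\smallskip
{\em Step 1: the cone $C$ of $\tau_1:F\to T_1F$ satisfies $\Hom(C,T_\eps C)\simeq\kk$.}
We use theorem \ref{quant}. Since $\eps<1$, we have $\RHom(T_1F,T_\eps F)=0$, whence $\RHom(C,T_\eps F)\simeq R\Gamma(M;\kk)[-1]$. The morphism
$$\RHom(T_1F,T_{1+\eps}F)\to\RHom(F,T_{1+\eps}F)$$
is an isomorphism, since both sides are computed for $z\gg0$. So $\RHom(C,T_{1+\eps}F)=0$. Therefore $\RHom(C,T_\eps C)\simeq R\Gamma(M;\kk)$, and $M$ is connected.

\smallskip
{\em Step 2: for $q\in Q$, $F_q$ vanishes on $J$.}
As $F_q$ is constant on $J$, $C_q$ vanishes on $(z_0-2,z_0+2)$. By lemma \ref{vanish}, $\tau_\eps(C)$ vanishes on the intersection of $U_-=\{z<z_0+1\}$ and $U_+=\{z>z_0-1\}$. By the Mayer--Vietoris sequence, there is a morphism $e:C\to T_\eps C$ that restricts to $\tau_\eps(C)$ on $U_-$ and to $0$ on $U_+$.

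A bar of $F_q$ of length $>1$ that starts at $z_1$ gives a summand of $C_q$ which is a shift of $\kk_{[z_1,z_1+1)}$. On this summand, $\tau_\eps$ is not zero. The infinite bar of $F_{q_0}$ starts at $-u_\Lambda(q_0)>z_0$. So $\tau_\eps(C)$ is not zero on $U_+$, and in particular $e\neq\tau_\eps(C)$. By step 1, $\Hom(C,T_\eps C)=\{0,\tau_\eps(C)\}$, hence $e=0$. Thus $\tau_\eps(C)$ vanishes on $U_-$.

A bar of $F_q$ that meets $J$ contains $J$. It would have length $>1$ and start at some $z_1<z_0-3$, so $\tau_\eps(C)$ would not vanish on $U_-$. There is thus no such bar.

\smallskip
{\em Step 3: construction of an essential morphism.}
By step 2 and lemma \ref{vanish}, $\tau_\eps(F)$ vanishes on $M\times(z_0-1,z_0+1)$. Let
$$h(z)=z_0+\frac{z-z_0}{1-\eta},$$
and let $F'$ be the inverse image of $F$ by $(q,z)\mapsto(q,h(z))$. By the uniqueness in theorem \ref{quant}, $F'\simeq T_{-\eta b}F_{\rho\Lambda}$.

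On $\{z>z_0\}$ we have $h(z)\geq z$. There, the inverse image of $F$ by $(q,z,s)\mapsto(q,(1-s)h(z)+sz)$ has its microsupport in $\{\sigma\leq0\}$. Lemma \ref{homotopy}(i) gives an essential morphism $F'\to F$, defined on $\{z>z_0\}$. Its composition with $\tau_\eps(F)$ vanishes on $\{z_0<z<z_0+1\}$. By Mayer--Vietoris, we can glue this composition with the zero morphism on $\{z<z_0+1\}$. We obtain an essential morphism $F'\to T_\eps F$ on $M\times\R$, that is, an essential morphism $F_{\rho\Lambda}\to T_{\eta b+\eps}F_\Lambda$.
\end{demo}

\subsection{Comparison between the contraction and the flow}

\begin{prop}\label{convex}
Let $H$ be a smooth complete Hamiltonian. Assume that on $\{\|p\|\leq R\}$ its fiber Hessian is at least $\alpha>0$, and that $|H|$ and $\|\partial_pH\|$ are at most $\mu$. Put $\beta=\min(\frac1{2\mu},\frac{\alpha}{8\mu^2})$. Let $f$ be a smooth function such that $\|df\|\leq R$ and $H(q,df(q))\leq0$. For $0<\eta\leq\frac12$, put
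\begin{equation}\label{rho}
\rho(q,p,y)=\big(q,\ (1-\eta)p+\eta\,df(q),\ (1-\eta)y+\eta f(q)\big).
\end{equation}
If the orbit of the brane $\Lambda$ stays in $\{\|p\|\leq R\}$, then for all $t>0$ and $\theta\in\R$:
$$\ell(\rho\,\Phi_t\Lambda,\ \Phi_{t+\theta}\,\rho\Lambda)\leq\frac{\theta^2}{4\beta\eta t}.$$
\end{prop}

\begin{demo}
Let $\|p\|\leq R$, $p_0=df(q)$ and $E=H(q,(1-\eta)p+\eta p_0)$. By convexity,
$$E-(1-\eta)H(q,p)\leq-\eta\Big(|H(q,p_0)|+\frac\alpha4\|p-p_0\|^2\Big).$$
From $|E|\leq|H(q,p_0)|+\mu\|p-p_0\|$ we get $E^2\leq2\mu|H(q,p_0)|+2\mu^2\|p-p_0\|^2$. Hence
$$E-(1-\eta)H(q,p)\leq-\eta\beta E^2.$$

We consider the path of branes $\Lambda^s=\Phi_{-s(t+\theta)}\,\rho\,\Phi_{st}\Lambda$, $s\in[0,1]$. The form $dy-\lambda$ is preserved by the lifted flow, takes the value $-H$ on its generator, and is multiplied by $1-\eta$ under $\rho$. So the function $v$ of lemma \ref{ell}(ii), at the point that corresponds to $(q,p,y)\in\Phi_{st}\Lambda$, is
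$$v=(t+\theta)E-t(1-\eta)H(q,p)\leq\theta E-t\eta\beta E^2\leq\frac{\theta^2}{4\beta\eta t}.$$
This bounds $\ell(\Lambda^1,\Lambda^0)$. It remains to apply $\Phi_{t+\theta}$ and lemma \ref{ell}(i).
\end{demo}

\subsection{Few sheets imply spectral invariance}

Assertions (a) and (b) clearly exclude each other. From now on we assume that (b) fails. Adding a constant to $H$ only adds a constant to each $S_t$, so we also assume that $c=0$.

\begin{prop}\label{invariance}
There exist $R>0$, branes $\Lambda^j$ converging to $\Lambda$, and smooth complete Hamiltonians $H_j$ converging to $H$ in $C^2(\{\|p\|\leq R\})$, with the following properties. The images $\Lambda^j_\theta$ of $\Lambda^j$ by the lifted flow of $H_j$ stay in $\{\|p\|<R\}$, and
$$\forall\theta\in\R,\qquad\lim_{j\to\infty}d(\Lambda^j,\Lambda^j_\theta)=0.$$
\end{prop}

\begin{demo}
{\em Choice of the times and of the nets.} Let $\nu_t(q)$ be the largest number of values of $S_t$ above $q$ that differ pairwise by at least $1$. The values of $S_t$ above $q$ are covered by $\nu_t(q)$ open intervals of length $2$. We cover $M$ by $m_j$ balls of radius $\frac1{2j}$. Since (b) fails, there is a time $t_j$, with $|t_j|\geq j$, such that each of these balls contains a point where $\nu_{t_j}\leq|t_j|/(jm_j)$. These points form a $\frac1j$-net $Q_j$, and
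$$P_j:=\sum_{q\in Q_j}\nu_{t_j}(q)\leq\frac{|t_j|}j.$$
Replacing $H$ by $H(q,-p)$ and $\Lambda$ by its image under $(q,p,y)\mapsto(q,-p,-y)$ reverses time and does not change $c$. So we treat the case where $t_j>0$ for infinitely many $j$, and we keep only large such indices.

\smallskip
{\em Smoothing.} We choose $R$ such that $\{H\leq1+\max(0,\max_NH)\}\subset\{\|p\|<R\}$. Since $c=0$, there are smooth functions $f_j$ with $H(q,df_j(q))<\frac1j$ and $\min f_j=0$. They satisfy $\|df_j\|\leq R$, so they are uniformly bounded. We then choose a brane $\Lambda^j$ that is $\frac1j$-close to $\Lambda$, and a smooth Hamiltonian $H_j$, constant at infinity, that is $\frac1j$-close to $H-\frac1j$ in $C^2(\{\|p\|\leq R\})$. If these approximations are good enough, then:
\begin{enumerate}
\item[$\bullet$] $H_j(q,df_j(q))\leq0$ for every $q$;
\item[$\bullet$] the $\Lambda^j_\theta$, $\theta\in\R$, stay in $\{\|p\|<R\}$, by conservation of energy;
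\item[$\bullet$] the values of $y-f_j(q)$ on $\Lambda^j_{t_j}$ above $Q_j$ are covered by $P_j$ open intervals of length $2$, by compactness.
\end{enumerate}
Moving the points of $Q_j$ slightly keeps the last property and the net property. So we may assume that $\Lambda^j_{t_j}$ has finitely many points above $Q_j$. The constants $\alpha,\mu,\beta$ of proposition \ref{convex} for $H_j$ can be chosen independent of $j$.

\smallskip
{\em Position of the selector.} Let $u_j(t,\cdot)$ be the selector of $\Lambda^j_t$, and let $\bar u_j=\frac1{t_j}\int_0^{t_j}u_j(s,\cdot)\,ds$. By (\ref{HJ}) and Jensen's inequality, we have for almost every $q$:
$$H(q,d\bar u_j(q))\leq\frac{u_j(0,q)-u_j(t_j,q)}{t_j}+\frac2j.$$
Since $c=0$, the right-hand side, which is continuous, is non-negative at some point. The functions $u_j(0,\cdot)$ are uniformly bounded and the $u_j(t_j,\cdot)$ are $R$-Lipschitz. Hence $\max u_j(t_j,\cdot)\leq2t_j/j+O(1)$.

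\smallskip
{\em Position of a gap.} Let $q_j\in Q_j$ and $y_j=u_j(t_j,q_j)-f_j(q_j)$. The interval $(y_j,y_j+8P_j+1]$ cannot be covered by $P_j$ intervals of length $8$. So it contains a number $b_j$ at distance $>3$ from all the values of $y-f_j(q)$ on $\Lambda^j_{t_j}$ above $Q_j$. We have $\limsup b_j/t_j\leq0$.

\smallskip
{\em The two comparisons.} Fix $\theta\in\R$ and $K>0$. Let $\eta_j=K/t_j$, and let $\rho_j$ be the contraction (\ref{rho}) associated with $\eta_j$ and $f_j$. The translation $(q,p,y)\mapsto(q,p-df_j,y-f_j)$ is a lifted Hamiltonian map. It preserves $\ell$, subtracts $f_j$ from the selectors, and conjugates $\rho_j$ to the contraction of proposition \ref{gap}. We apply that proposition to the translate of $\Lambda^j_{t_j}$, with the bound $2R$. For large $j$, we get
$$\ell(\Lambda^j_{t_j},\rho_j\Lambda^j_{t_j})\leq K\frac{b_j}{t_j}+\frac{8(n+1)R}j.$$
Let $\Phi^j$ be the lifted flow of $H_j$. Proposition \ref{convex} gives
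$$\ell(\rho_j\Lambda^j_{t_j},\Phi^j_{t_j+\theta}\rho_j\Lambda^j)\leq\frac{\theta^2}{4\beta K}.$$
Along the path obtained by letting $\eta$ go from $0$ to $\eta_j$ in (\ref{rho}), we have $v=\eta_j(f_j-y)$. So lemma \ref{ell} gives
$$\ell(\Phi^j_{t_j+\theta}\rho_j\Lambda^j,\Lambda^j_{t_j+\theta})=\ell(\rho_j\Lambda^j,\Lambda^j)\leq\eta_j\max_{\Lambda^j}(f_j-y)\longrightarrow0.$$
We add these three inequalities. Since $\ell(\Lambda^j_{t_j},\Lambda^j_{t_j+\theta})=\ell(\Lambda^j,\Lambda^j_\theta)$, we obtain
$$\limsup_{j\to\infty}\ell(\Lambda^j,\Lambda^j_\theta)\leq\frac{\theta^2}{4\beta K}.$$
As $K$ is arbitrary, this upper limit is at most $0$. Finally, $\ell(\Lambda^j_\theta,\Lambda^j)=\ell(\Lambda^j,\Lambda^j_{-\theta})$, and $d\geq0$ by (\ref{sel}).
\end{demo}

\subsection{Conclusion}

We check the two hypotheses of proposition \ref{propkam}. For every $\theta$, the branes $\Lambda^j_\theta$ converge to $\Lambda_\theta$ in the Hausdorff sense, locally uniformly in $\theta$. By proposition \ref{invariance} and lemma \ref{limit}, the set $\bigcap_\theta\Lambda_\theta$ has a point above every point of $M$.

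The selectors $u_j(t,q)$ are equi-Lipschitz, and a subsequence converges locally uniformly on $\R\times M$. By (\ref{sel}) and proposition \ref{invariance}, the limit is a function $u(q)$ that does not depend on $t$. Let $q$ be a point where $u$ is differentiable. In a chart, let $W$ be a bounded open convex neighborhood of the right-hand side of (\ref{hull}). By (\ref{HJ}) and compactness, there is a convex neighborhood of $(0,q)$ on which $(\partial_tu_j,d_qu_j)\in W$ almost everywhere, for all large $j$. On this neighborhood, the increments of $u_j$ are bounded by the support function of $W$, and so are those of $u$. Hence $(0,du(q))\in\overline W$. As $W$ is arbitrary, (\ref{hull}) holds.

By proposition \ref{propkam}, $N$ is the invariant graph of $du$, and $u$ is $C^{1,1}$. This is (a), and theorem \ref{th1} is proved.

To obtain corollary \ref{cor1}, suppose that (b) holds. Then, for large $|t|$:
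\begin{enumerate}
\item[$\bullet$] the projection onto $M$ being $1$-Lipschitz for the Sasaki metric, the $n$-dimensional Hausdorff measure of $N_t$ is at least $a|t|\operatorname{vol}(B_t)$, and $\operatorname{vol}(B_t)$ is bounded below;
\item[$\bullet$] the oscillation of $S_t$ is at least $a|t|-1$;
\item[$\bullet$] any dense subset of $M$ contains an $r$-net, which meets $B_t$, so $N_t$ has at least $a|t|$ points above this fixed finite set.
\end{enumerate}
These contradict (i), (ii) and (iii) respectively.

\begin{thebibliography}{CIPP}
\bibitem[AOS]{AOS} L.~Amorim, Y.-G.~Oh, J.~Oliveira dos Santos, Exact Lagrangian submanifolds, Lagrangian spectral invariants and Aubry--Mather theory, Math. Proc. Cambridge Philos. Soc. 165 (2018).
\bibitem[Ar]{Arn} M.-C.~Arnaud, On a theorem due to Birkhoff, Geom. Funct. Anal. 20 (2010).
\bibitem[AV]{AV} M.-C.~Arnaud, A.~Venturelli, A multidimensional Birkhoff theorem for time-dependent Tonelli Hamiltonians, Calc. Var. Partial Differential Equations 56 (2017).
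\bibitem[AI]{AI} T.~Asano, Y.~Ike, Persistence-like distance on Tamarkin's category and symplectic displacement energy, J. Symplectic Geom. 18 (2020).
\bibitem[BS]{BS} G.~Barles, P.~E.~Souganidis, On the large time behavior of solutions of Hamilton--Jacobi equations, SIAM J. Math. Anal. 31 (2000).
\bibitem[BO]{BdS} P.~Bernard, J.~Oliveira dos Santos, A geometric definition of the Ma\~n\'e--Mather set and a theorem of Marie-Claude Arnaud, Math. Proc. Cambridge Philos. Soc. 152 (2012).
\bibitem[BP]{BP} M.~Bialy, L.~Polterovich, Hamiltonian systems, Lagrangian tori and Birkhoff's theorem, Math. Ann. 292 (1992).
\bibitem[Bi]{Bir} G.~D.~Birkhoff, Surface transformations and their dynamical applications, Acta Math. 43 (1922).
\bibitem[Ch]{Cha} S.~Charfi, A multidimensional Birkhoff theorem for recurrent Lagrangian submanifolds by a Tonelli Hamiltonian, arXiv:2507.14561.
\bibitem[CT]{CT} S.~Charfi, I.~Trifa, A multidimensional Birkhoff theorem for some $C^0$ Lagrangians, arXiv:2609.28373.
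\bibitem[CGG]{CGG} E.~\c{C}ineli, V.~L.~Ginzburg, B.~Z.~G\"urel, On the growth of the Floer barcode, arXiv:2207.03613.
\bibitem[CIPP]{CIPP} G.~Contreras, R.~Iturriaga, G.~P.~Paternain, M.~Paternain, Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values, Geom. Funct. Anal. 8 (1998).
\bibitem[Fa]{Fa} A.~Fathi, Weak KAM theorem in Lagrangian dynamics, preliminary version 10 (2008).
\bibitem[FS]{FS} U.~Frauenfelder, F.~Schlenk, Fiberwise volume growth via Lagrangian intersections, J. Symplectic Geom. 4 (2006).
\bibitem[Gu]{Gui} S.~Guillermou, Sheaves and symplectic geometry of cotangent bundles, Ast\'erisque 440 (2023).
\bibitem[GKS]{GKS} S.~Guillermou, M.~Kashiwara, P.~Schapira, Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems, Duke Math. J. 161 (2012).
\bibitem[GS]{GS} S.~Guillermou, P.~Schapira, Microlocal theory of sheaves and Tamarkin's non displaceability theorem, in Homological mirror symmetry and tropical geometry, Springer (2014).
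\bibitem[GV]{GV} S.~Guillermou, C.~Viterbo, The singular support of sheaves is $\gamma$-coisotropic, Geom. Funct. Anal. 34 (2024).
\bibitem[GVZ]{GVZ} S.~Guillermou, C.~Viterbo, B.~Zhang, Density of fibers for the filtered Fukaya category of $T^*N$, arXiv:2602.21759.
\bibitem[He]{Her} M.~Herman, In\'egalit\'es ``a priori'' pour des tores lagrangiens invariants par des diff\'eomorphismes symplectiques, Publ. Math. IH\'ES 70 (1989).
\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira, Sheaves on manifolds, Grundlehren Math. Wiss. 292, Springer (1990).
\bibitem[PPS]{PPS} G.~P.~Paternain, L.~Polterovich, K.~F.~Siburg, Boundary rigidity for Lagrangian submanifolds, non-removable intersections, and Aubry--Mather theory, Mosc. Math. J. 3 (2003).
\bibitem[Vi]{Vit} C.~Viterbo, Sheaf quantization of Lagrangians and Floer cohomology, arXiv:1901.09440.
\end{thebibliography}

\end{document}
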